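\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\bbw}{\mathbf{W}}
\newcommand{\bbx}{\mathbf{X}}
\newcommand{\bbz}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Consistency of the Azadkia--Chatterjee coefficient]{A short proof of the consistency of the Azadkia--Chatterjee coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azadkia and Chatterjee showed that their nearest neighbor coefficient of conditional dependence converges almost surely to a number in $[0,1]$, whose extreme values characterize conditional independence and functional dependence. We give a short, self-contained proof of this theorem in its full generality, with atoms and ties allowed. Averaging over the tie-breaking produces a quadratic form that is Lipschitz in the $\ell^1$ norm. This one estimate controls both the noise in the responses and the roughness of the conditional probabilities, and the nearest neighbor graph never has to be perturbed.
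\end{abstract}
\maketitle

\section{Introduction}\label{introsec}

Building on \cite{dss13, chatterjee21}, Azadkia and Chatterjee \cite{ac21} introduced a coefficient that measures how strongly a random variable $Y$ depends on a random vector $\bbz$, given another random vector $\bbx$. Their main result identifies its almost sure limit, and the meaning of the values $0$ and $1$ of this limit, with no regularity conditions. The proof \cite[Sections 9--13]{ac21} has twelve lemmas. It shows that certain statistics converge in expectation, and then that they concentrate around their expectations. The second step requires moving one sample point and following the changes in the nearest neighbor graph. Since points may coincide, the degrees of this graph are unbounded, and seven cases have to be examined.

Proofs for related coefficients have followed the same two steps \cite{tranhan24, ar25}. Extensions to general spaces impose conditions on the degrees of the graph \cite{dgs20, hds22}, or obtain convergence in probability under continuity assumptions~\cite{hs24}. Strong consistency with ties is established in \cite{chc26} for a different coefficient, defined through metric balls. The problem is easier when observations are paired by a permutation, as in \cite{chatterjee21, ggkl22, majumdar26}, since every point is then the partner of just one other. Of these, the closest in outline to this paper is Majumdar's treatment of circular variables with non-atomic laws \cite[Section 4]{majumdar26}, which combines a law of large numbers for successive pairs with uniform convergence of empirical probabilities.

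The contribution of this paper is a proof of the full theorem of \cite{ac21} with the following features:
\begin{enumerate}
\item no sample point is ever moved, and the randomness of the predictors is handled by the ordinary strong law of large numbers,
\item coincident points are dealt with in one sentence,
\item there is no separate argument for convergence of expectations, and
\item one approximation of half-lines characterizes both extreme values, as well as the degenerate case, for conditional and unconditional dependence alike.
\end{enumerate}

The ingredients have earlier sources. The $60^\circ$ argument for nearest neighbors, and its use in passing from continuous to measurable functions, go back to Stone \cite{stone77}. Pathwise approximation arguments of this kind are standard in nonparametric regression \cite{gkkw02}. The average in Lemma \ref{llnlmm} is familiar from residual variance estimation \cite{lcl10, dglw18}, and concentration with the predictors held fixed appears, for example, in \cite[Appendix G]{cch25}. From \cite{ac21} we retain the replacement of ranks by integrals of indicators, the orthogonality identity in Section \ref{poppfsec}, and the idea of averaging over the tie-breaking, which is applied there to coincident points. The simplification comes from averaging over all ties at the outset, and then using one deterministic estimate, Lemma~\ref{formlmm}(a), for both concentration and approximation.

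Section \ref{resultsec} states the result. Sections \ref{restatesec} and \ref{deducesec} reduce it to two statements about a single functional, which are proved in the last three sections.

\section{The coefficient}\label{resultsec}

Consider a random triple $(Y,\bbx,\bbz)$ in $\rr\times\rr^p\times\rr^q$, where $p\ge0$ and $q\ge1$, and write $\mu$ for the law of $Y$. When $p=0$, conditioning on $\bbx$ means conditioning on the trivial $\sigma$-algebra. We call $Y$ a \emph{function of} $\bbx$ if $Y=f(\bbx)$ almost surely for a measurable $f$; for $p=0$ this says that $Y$ is almost surely constant. The population coefficient is
\begin{equation}\label{tdef}
T := \frac{\int \ee(\var(\pp(Y\ge t|\bbx,\bbz)|\bbx))\, d\mu(t)}{\int \ee(\var(1_{\{Y\ge t\}}|\bbx))\,d\mu(t)}.
\end{equation}

\begin{thm}[{\cite[Theorem 2.1]{ac21}}]\label{popthm}
If $Y$ is not a function of $\bbx$, then the denominator in \eqref{tdef} is positive and $T\in[0,1]$. The value $0$ occurs exactly when $Y$ and $\bbz$ are conditionally independent given $\bbx$, and the value $1$ exactly when $Y$ is a function of $(\bbx,\bbz)$.
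\end{thm}

Take the first $n\ge2$ terms of a sequence $(Y_i,\bbx_i,\bbz_i)$ of i.i.d.~copies of the triple, and put
\[
R_i:=|\{j\le n: Y_j\le Y_i\}|,\qquad L_i:=|\{j\le n: Y_j\ge Y_i\}|.
\]
Given the sample, choose $N(1),\ldots,N(n)$ independently, with $N(i)$ uniform among the indices $j\ne i$ that minimize the Euclidean distance $\|\bbx_j-\bbx_i\|$. Choose $M(1),\ldots,M(n)$ in the same way from the points $(\bbx_i,\bbz_i)$. The choices for $N$ and for $M$, and those for different $n$, may be coupled arbitrarily. The sample coefficient is
\[
T_n:=\frac{\sum_{i} (\min\{R_i, R_{M(i)}\} - \min\{R_i, R_{N(i)}\})}{\sum_{i} (R_i - \min\{R_i, R_{N(i)}\})}\quad\text{if } p\ge1,
\]
and
\[
T_n:=\frac{\sum_{i} (n\min\{R_i, R_{M(i)}\} - L_i^2)}{\sum_{i} L_i(n-L_i)}\quad\text{if } p=0.
\]

\begin{thm}[{\cite[Theorem 2.2]{ac21}}]\label{sampthm}
If $Y$ is not a function of $\bbx$, then with probability one, $T_n$ is defined for all large $n$ and converges to $T$.
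\end{thm}

\noindent{\it Remarks.} (1) Beyond basic measure theory and probability, the proof uses four textbook results. Two are the strong law of large numbers and the Glivenko--Cantelli theorem. The third is the density of compactly supported continuous functions in $L^1(\nu)$, for any Borel probability measure $\nu$ on $\rr^p$ \cite[Theorems 2.18 and 3.14]{rudin87}. The fourth is the bounded difference inequality \cite{mcdiarmid89}: if $\Phi$ is a function of $n$ independent random variables, and altering any one of them alters $\Phi$ by at most $c/n$, then
\begin{equation}\label{bdi}
\pp(|\Phi-\ee(\Phi)|\ge\ve)\le 2e^{-2n\ve^2/c^2}\quad\text{for all }\ve>0.
\end{equation}
The proof in \cite{ac21} uses the same tools, with Lusin's theorem as the third.

(2) We also obtain the refined statements \cite[Theorems 9.1 and 9.2]{ac21}, which treat numerators and denominators separately. The results of \cite{ac21} on rates of convergence and variable selection need further hypotheses. Neither they nor the concentration bound on which they rely are reproved here.

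\section{Restatement of Theorems \ref{popthm} and \ref{sampthm}}\label{restatesec}

Let $\bbw:=(\bbx,\bbz)$. For a random vector $\mathbf{V}$ defined jointly with $Y$, possibly with no components, set
\[
H(\mathbf{V}):=\int \ee\bigl(\pp(Y\ge t|\mathbf{V})^2\bigr)\,d\mu(t).
\]
The integrand is monotone in $t$, hence measurable. The next two theorems hold for every law of $(Y,\bbx,\bbz)$.

\begin{thm}\label{hthm}
The numerator in \eqref{tdef} is $H(\bbw)-H(\bbx)$, and it vanishes exactly when $Y$ and $\bbz$ are conditionally independent given $\bbx$. The denominator is $H(Y)-H(\bbx)$, and it vanishes exactly when $Y$ is a function of~$\bbx$.
\end{thm}

\begin{thm}\label{hnthm}
If $p\ge1$, then almost surely
\[
H_n(\bbx):=\frac1{n^2}\sum_{i=1}^n\min\{R_i,R_{N(i)}\}\to H(\bbx).
\]
\end{thm}

\section{Proofs of Theorems \ref{popthm} and \ref{sampthm} from Theorems \ref{hthm} and \ref{hnthm}}\label{deducesec}

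By Theorem \ref{hthm},
\[
T=\frac{H(\bbw)-H(\bbx)}{H(Y)-H(\bbx)},
\]
where the denominator is positive, and the numerator is nonnegative and vanishes exactly under conditional independence. The second part of that theorem, with $\bbw$ in place of $\bbx$, gives $H(\bbw)\le H(Y)$, with equality exactly when $Y$ is a function of $\bbw$. Theorem \ref{popthm} follows.

Now let $G(t):=\pp(Y\ge t)$. The Glivenko--Cantelli theorem shows that $\max_i|L_i/n-G(Y_i)|\to0$ almost surely. So by the strong law, almost surely
\[
\frac1{n^2}\sum_{i} L_i\to\int G\,d\mu=H(Y),\qquad \frac1{n^3}\sum_{i} L_i^2\to\int G^2\,d\mu.
\]
If $p=0$, the second limit is $H(\bbx)$, and we define $H_n(\bbx):=n^{-3}\sum_i L_i^2$. Counting the pairs $(i,j)$ with $Y_j\le Y_i$ gives $\sum_i R_i=\sum_i L_i$. Hence for every $p\ge0$,
\[
T_n=\frac{H_n(\bbw)-H_n(\bbx)}{n^{-2}\sum_i L_i-H_n(\bbx)},
\]
where $H_n(\bbw)$ is formed with $M$ in place of $N$. By Theorem \ref{hnthm} and the two limits above, the numerator and denominator converge almost surely to those of $T$. Theorem \ref{sampthm} follows. \qed

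\section{Proof of Theorem \ref{hthm}}\label{poppfsec}

For an event $E$, let $D(E):=\pp(E|\bbw)-\pp(E|\bbx)$. Since $\pp(E|\bbx)$ is the conditional expectation of $\pp(E|\bbw)$ given $\bbx$,
\[
\ee(\var(\pp(E|\bbw)|\bbx))=\ee(D(E)^2)=\ee(\pp(E|\bbw)^2)-\ee(\pp(E|\bbx)^2).
\]
Taking $E=\{Y\ge t\}$ and integrating identifies the numerator. We claim that the numerator vanishes if and only if
\begin{equation}\label{alls}
\pp(Y\ge s|\bbw)=\pp(Y\ge s|\bbx)\ \text{ almost surely, for each } s\in\rr.
\end{equation}
Half-lines form a $\pi$-system generating the Borel sets, so \eqref{alls} is equivalent to the conditional independence of $Y$ and $\bbz$ given $\bbx$.

Clearly \eqref{alls} makes the numerator vanish. Conversely, if it vanishes, there is a Borel set $A$ with $\mu(A)=1$ such that $D(\{Y\ge t\})=0$ almost surely for each $t\in A$. Fix $s$, and consider
\[
E:=\bigcup_{t\in A,\ t\ge s}\{Y\ge t\}.
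\]
If $A\cap[s,\infty)$ is empty, so is $E$. Otherwise $E$ is the increasing union of events $\{Y\ge t_k\}$, where the $t_k\in A\cap[s,\infty)$ decrease to the infimum of this set (and equal it if it is attained). Thus $D(E)=0$ almost surely, by monotone convergence. But
\[
\{Y\ge s,\ Y\in A\}\subseteq E\subseteq\{Y\ge s\},
\]
the first inclusion coming from the choice $t=Y$. So $E$ and $\{Y\ge s\}$ differ by a null event, and \eqref{alls} holds.

The denominator is the numerator for the choice $\bbz=Y$. It therefore equals $H(\bbx,Y)-H(\bbx)=H(Y)-H(\bbx)$, and it vanishes if and only if $1_{\{Y\ge s\}}=\pp(Y\ge s|\bbx)$ almost surely for each $s$. This condition holds if $Y$ is a function of $\bbx$. Conversely, it implies that almost surely
\[
Y=\sup\{s\in\mathbb{Q}:\pp(Y\ge s|\bbx)=1\},
\]
which is a function of $\bbx$. \qed

\section{Preparation for the proof of Theorem \ref{hnthm}}\label{prepsec}

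Let $\bx_1,\ldots,\bx_n$ be any points of $\rr^p$, with repetitions allowed. Let $J_i$ be the set of $j\ne i$ that minimize $\|\bx_j-\bx_i\|$. For $u\in[0,1]^n$, define
\[
B_n(u):=\frac1n\sum_{i,j=1}^n w_{ij}u_iu_j,\qquad\text{where } w_{ij}:=\frac{1_{\{j\in J_i\}}}{|J_i|}.
\]
The matrix $(w_{ij})$ has zero diagonal, and each of its rows sums to $1$. For a function $f:\rr^p\to[0,1]$, we write $B_n(f)$ for $B_n(f(\bx_1),\ldots,f(\bx_n))$.

\begin{lmm}\label{formlmm}
Let $K:=3^p+2$.
\begin{enumerate}
\item[\textup{(a)}] For all $u,v\in[0,1]^n$, $|B_n(u)-B_n(v)|\le \frac Kn\sum_i|u_i-v_i|$.
\item[\textup{(b)}] If $f:\rr^p\to[0,1]$ is continuous and has compact support, then $B_n(f)-\frac1n\sum_i f(\bx_i)^2\to0$ as $n\to\infty$, uniformly in the points.
\end{enumerate}
\end{lmm}

\begin{proof}
(a) Since $|u_iu_j-v_iv_j|\le|u_i-v_i|+|u_j-v_j|$ and the rows sum to $1$, it is enough to show that $\sum_i w_{ij}\le 1+3^p$ for each $j$. Translate so that $\bx_j=0$. If exactly $m\ge1$ indices $i\ne j$ have $\bx_i=0$, then each of them has $w_{ij}=1/m$, and together they contribute $1$.

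All other contributions come from $I:=\{i: j\in J_i,\ \bx_i\ne0\}$. Take distinct $i,k\in I$, with $\|\bx_i\|\le\|\bx_k\|$. As $j\in J_k$, we have $\|\bx_k\|\le\|\bx_k-\bx_i\|$, and squaring gives
\[
2\,\bx_i\cdot\bx_k\le\|\bx_i\|^2\le\|\bx_i\|\|\bx_k\|.
\]
So the unit vectors $\bx_i/\|\bx_i\|$, $i\in I$, are at mutual distances at least $1$. The open balls of radius $1/2$ around them are disjoint and lie in a ball of radius $3/2$. Comparing volumes, $|I|\le3^p$.

(b) The difference is the average over $i$ of the numbers
\[
f(\bx_i)\sum_{j}w_{ij}(f(\bx_j)-f(\bx_i))\in[-1,1].
\]
Given $\ve>0$, choose $\delta>0$ so that $|f(\bx)-f(\bx')|\le\ve$ when $\|\bx-\bx'\|\le\delta$. The $i$th number can exceed $\ve$ in absolute value only if $\bx_i$ lies in the support of $f$ and $\|\bx_j-\bx_i\|>\delta$ for all $j\ne i$. Cover the support by finitely many sets of diameter at most $\delta$, say $C$ of them. Each set accounts for at most one such $i$, so the average is at most $\ve+C/n$ in absolute value.
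\end{proof}

\begin{lmm}\label{llnlmm}
For each $t\in\rr$, almost surely
\[
V_n(t):=\frac1n\sum_{i=1}^n 1_{\{Y_i\ge t\}}1_{\{Y_{N(i)}\ge t\}}\to\ee\bigl(\pp(Y\ge t|\bbx)^2\bigr).
\]
\end{lmm}

\begin{proof}
Form $B_n$ from the points $\bbx_1,\ldots,\bbx_n$. Put $\xi_i:=1_{\{Y_i\ge t\}}$ and $\xi:=(\xi_1,\ldots,\xi_n)$, and choose a Borel function $g:\rr^p\to[0,1]$ with $g(\bbx)=\pp(Y\ge t|\bbx)$ almost surely.

Given the whole sample, the $N(i)$ are independent, and $N(i)=j$ with probability $w_{ij}$. So $V_n(t)$ has conditional mean $B_n(\xi)$, and \eqref{bdi} applies to it with $c=1$. Given only $\bbx_1,\ldots,\bbx_n$, the weights are fixed and the $\xi_i$ are independent with means $g(\bbx_i)$. Since $w_{ii}=0$, the conditional mean of $B_n(\xi)$ is $B_n(g)$, and by Lemma \ref{formlmm}(a), \eqref{bdi} applies to $B_n(\xi)$ with $c=K$. Taking expectations of these two conditional bounds and adding,
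\[
\pp(|V_n(t)-B_n(g)|\ge2\ve)\le4e^{-2n\ve^2/K^2}\quad\text{for all }\ve>0.
\]
By the Borel--Cantelli lemma, $V_n(t)-B_n(g)\to0$ almost surely.

Next, given $\ve>0$, choose a compactly supported continuous $f$ with $\ee|f(\bbx)-g(\bbx)|\le\ve$. After truncation, we may assume that $0\le f\le1$. The two parts of Lemma \ref{formlmm}, each combined with the strong law, show that almost surely
\[
\limsup_{n\to\infty}|B_n(g)-B_n(f)|\le K\ve\qquad\text{and}\qquad B_n(f)\to\ee(f(\bbx)^2).
\]
As $|\ee(f(\bbx)^2)-\ee(g(\bbx)^2)|\le2\ve$, it follows that almost surely
\[
\limsup_{n\to\infty}|V_n(t)-\ee(g(\bbx)^2)|\le(K+2)\ve.
\]
Now let $\ve\to0$ along a sequence.
\end{proof}

\section{Proof of Theorem \ref{hnthm}}

Let $F(y):=\mu((-\infty,y])$. The Glivenko--Cantelli theorem shows that $\max_i|R_i/n-F(Y_i)|\to0$ almost surely. Hence, almost surely,
\[
H_n(\bbx)=\frac1n\sum_{i=1}^n\min\{F(Y_i),F(Y_{N(i)})\}+o(1)=\int V_n(t)\,d\mu(t)+o(1).
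\]
Each $V_n(t)$ is jointly measurable in $t$ and the outcome. So by Fubini's theorem, with probability one the convergence in Lemma \ref{llnlmm} holds for $\mu$-almost every $t$. Since $0\le V_n\le1$, the last integral then converges to $H(\bbx)$ by dominated convergence. \qed

\end{document}
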